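\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.19in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Rc{\mathrm{Rc}}
\def\Sc{\mathrm{S}}
\def\He{\mathrm{Hess}\,}
\def\lie{\mathcal{L}}
\def\HH{\mathcal{H}}

\begin{document}

\title[K\"ahler Ricci Solitons with Maximal Symmetry]{K\"ahler Gradient Ricci Solitons with Maximal Symmetry: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
H. Tran proved that the isometry group of a complete irreducible non-trivial K\"ahler gradient Ricci soliton of complex dimension $n$ has dimension at most $n^2$, and he determined the case of equality. We give a short proof of this theorem. The bound is an orbit-stabilizer count. In the case of equality the isotropy group is $U(n-1)$, and this forces both the invariance of the potential and the form of the metric. No almost contact geometry is needed, and steady solitons require no separate treatment.
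\end{abstract}

\maketitle

\section{Introduction}

The Ricci flow of R. Hamilton \cite{H3} deforms a Riemannian metric by $\partial_t g=-2\Rc$, and its singularities are often modeled on gradient Ricci solitons (GRS). These are triples $(M,g,f)$ with
\begin{equation}\label{grs}
\Rc+\He f=\lambda g
\end{equation}
for a constant $\lambda$. When $g$ is K\"ahler with complex structure $J$, one speaks of a K\"ahler GRS. In this paper manifolds are connected and $n$ is the complex dimension. A soliton is \emph{irreducible} if $TM$ has no parallel subbundle other than $0$ and $TM$, which holds in particular if the universal cover has a single de Rham factor. An irreducible soliton is \emph{non-trivial} if it is not Einstein.

P. Petersen and W. Wylie \cite{PW} showed that a non-trivial GRS is never homogeneous. On the other hand, the K\"ahler examples of \cite{Koiso, Cao, FIK} are invariant under $U(n)$, a group of dimension $n^2$. They come from a construction going back to E. Calabi \cite{Calabi}, which is studied systematically in \cite{DW}.

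\begin{definition}
$\mathbb{N}(k)$ is the complete simply connected K\"ahler manifold of complex dimension $n-1$ with constant holomorphic sectional curvature and Einstein constant $k$. It is $\mathbb{CP}^{n-1}$, $\mathbb{C}^{n-1}$, or the ball, for $k>0$, $k=0$, or $k<0$ respectively.
\end{definition}

\noindent\textbf{An Ansatz.} \textit{Let $\pi:P\to N$ be a principal $\mathbb{R}$- or $\mathbb{S}^1$-bundle over a K\"ahler manifold $(N,g_N,J_N,\omega_N)$ of complex dimension $n-1$. Let $\partial_z$ generate the action, and let $\eta$ be a connection form with $\eta(\partial_z)=1$ and}
\begin{equation}\label{curv}
d\eta=2q\,\pi^*\omega_N
\end{equation}
\textit{for a constant $q$. For positive functions $H,F$ on an open interval $I$, equip $I\times P$ with}
\begin{equation}\label{ansatz}
g=dt^2+H(t)^2\,\eta\otimes\eta+F(t)^2\,\pi^*g_N,\qquad J\partial_t=\frac{1}{H}\partial_z,\qquad J|_{\ker\eta}=\pi^*J_N.
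\end{equation}

We say that $M$ is \emph{smoothly constructed} by the ansatz if it contains $I\times P$ as an open subset and is its metric completion. This is what adding singular orbits at the finite ends of $I$ amounts to; see Remark \ref{ends}. The following is the main theorem of H. Tran's paper \cite{Tran}.

\begin{theorem}\label{main}
Let $(M,g,J,f,\lambda)$ be a complete irreducible non-trivial K\"ahler GRS of complex dimension $n$. Then $\dim\mathrm{Iso}(M,g)\le n^2$. Equality holds if and only if $M$ is smoothly constructed by the ansatz with $N=\mathbb{N}(k)$, $q=1$, and $f$ a function of $t$. In that case $\lambda\ge0$ implies $N=\mathbb{CP}^{n-1}$.
\end{theorem}

\begin{remark}
If $k\le0$, then $N$ is contractible and the bundle is trivial. If $k>0$, then $P$ is the Hopf sphere $\mathbb{S}^{2n-1}$ or a cyclic quotient of it, since the period of $z$ is not prescribed. The quotients do occur \cite{Cao, FIK}. If $n=1$, then $N=\mathbb{CP}^0$ is a point and $F,q,k$ play no role. The factor $2$ in \eqref{curv} is a matter of convention; see the appendix.
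\end{remark}

The proof in \cite{Tran} regards level sets as almost contact metric manifolds and relies on S. Tanno's classifications \cite{Tanno1, Tanno2} of the most symmetric such manifolds and of Sasakian space forms. It then computes the Ricci tensor of the resulting models, derives smoothness conditions at a singular orbit, and gives a second argument for $\lambda=0$. A real analogue is in \cite{DT}. More recently, H. T. Dung, C. Searle and Tran \cite{DST} studied groups of dimension at least $n^2-1$. They also work with almost contact structures, through the structure theorems of \cite{Tran2}, and they obtain the invariance of $f$ from a general theorem on cohomogeneity one solitons.

Here we use only the isotropy representation and the Killing field $J\nabla f$. Together they show in a few lines that $f$ is invariant, for every $\lambda$. They also produce the bundle $P\to N$, whose base is a space form because its isotropy group is $U(n-1)$. The last assertion of the theorem follows from the monotonicity of one function, with no analysis at singular orbits.

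Several ingredients are not new. Lemma \ref{killing}(i) reproves facts from \cite{Lich, PW}. The use of scalar curvature as an invariant function is taken from \cite{Tran}, as is the lifting argument for the converse, which is classical (see \cite{Tanno1}). Counting dimensions through the isotropy representation is standard \cite{Kob, Tanno1, Isaev}, and the count in Lemma \ref{count} appears for $n=2$ in \cite{CKS}. Equation \eqref{ode} is a form of the usual soliton equation for the ansatz \cite{Koiso, Cao, DW}. Finally, the local form \eqref{ansatz} is familiar from the theory of special K\"ahler-Ricci potentials \cite{DM}, which we do not use.

Section \ref{prelim} lists the textbook facts that we quote and characterizes $\mathbb{N}(k)$. Section \ref{coho} contains two computations for the ansatz. Section \ref{symm} proves the bound and the invariance of $f$, and Section \ref{rigid} settles the case of equality. Conventions are in the appendix.

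\section{Preliminaries}\label{prelim}

\subsection{Gradient Ricci Solitons}
The scalar curvature $\Sc$ of a GRS satisfies Hamilton's identities \cite{CLN}
\begin{equation}\label{ham}
\Sc+|\nabla f|^2-2\lambda f=\text{constant},\qquad \Delta\Sc-g(\nabla f,\nabla\Sc)=2\lambda\Sc-2|\Rc|^2.
\end{equation}
On a K\"ahler GRS, $\He f=\lambda g-\Rc$ is $J$-invariant. Hence
\[\xi:=J\nabla f\]
is a Killing field. In terms of the Ricci form $\rho$, equation \eqref{grs} reads $\rho+\frac12dd^cf=\lambda\omega$.

\subsection{Group Actions on a Manifold}
Let $M$ be a complete Riemannian manifold. We quote two facts; see \cite{KN, Kob}.
\begin{enumerate}[label=(\Alph*)]
\item Distance-preserving bijections of $M$ are smooth. They form a Lie group which acts properly and has faithful isotropy representations. Its Lie algebra is the space of Killing fields.
\item The zero set of a non-zero Killing field is a locally finite disjoint union of closed submanifolds of codimension at least two.
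\end{enumerate}
Curves can be pushed off a set as in (B) with an arbitrarily small change of length. So its complement is connected, and $M$ is the metric completion of that complement.

\subsection{Model Spaces}
A complete K\"ahler manifold of complex dimension $n-1$ and constant holomorphic sectional curvature is covered by some $\mathbb{N}(k)$. The holomorphic Killing fields of $\mathbb{N}(k)$ form a space of dimension $n^2-1$. See \cite[Chapter IX]{KN}. The next lemma is classical as well.

\begin{lemma}\label{model}
Let $N$ be an almost Hermitian manifold of real dimension $2n-2>0$. Suppose that a group of automorphisms acts transitively on $N$, and that its isotropy group at $y$ acts on $T_yN$ as the whole of $U(n-1)$. Then $N=\mathbb{N}(k)$ for some $k$.
\end{lemma}

\begin{proof}
The tensor $\nabla J_N$ has three indices and is invariant under $-1\in U(n-1)$. So it vanishes, and $N$ is K\"ahler. Since $U(n-1)$ is transitive on unit vectors, the holomorphic sectional curvature is constant. Being homogeneous, $N$ is complete, and hence covered by some $\mathbb{N}(k)$.

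If $k>0$, then $N$ is simply connected by Synge's theorem. If $k\le0$, then $\exp_y$ is a covering map by the Cartan--Hadamard theorem. Its fiber over $y$ is discrete and $U(n-1)$-invariant, so it equals $\{0\}$. Again $N$ is simply connected.
\end{proof}

\section{Cohomogeneity One Ansatz}\label{coho}

\begin{lemma}\label{calc}
Let $n\ge2$. Suppose that \eqref{ansatz} is a K\"ahler structure, where $\eta$ is an arbitrary connection form.
\begin{enumerate}[label=(\roman*)]
\item The function $q=FF'/H$ is constant, and \eqref{curv} holds.
\item If $q=1$, $\Rc_N=kg_N$, and $f(t)$ solves \eqref{grs}, then $w:=H^2F^{2n-2}e^{-f}$ satisfies
\begin{equation}\label{ode}
Hw'=(k-\lambda F^2)\,w.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\omega=H\,dt\wedge\eta+F^2\pi^*\omega_N$, and so
\[0=d\omega=dt\wedge\big(2FF'\pi^*\omega_N-H\,d\eta\big).\]
Since $d\eta$ does not depend on $t$, the claim follows.

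(ii) The projection $I\times P\to N$ is a holomorphic submersion, and the holomorphic field $\partial_z$ trivializes its vertical bundle. This identifies the anticanonical bundle of $I\times P$ holomorphically with the pullback of that of $N$. By \eqref{ansatz}, the squared norms on the two bundles differ by a constant multiple of $H^2F^{2n-2}$. Therefore $\rho=k\pi^*\omega_N-\frac12dd^c\log(H^2F^{2n-2})$, and the soliton equation becomes
\[\lambda\omega=k\pi^*\omega_N-\tfrac12dd^c\log w.\]
Now $d^c\log w=(Hw'/w)\,\eta$ and $d\eta=2\pi^*\omega_N$. Restricting to $\ker\eta\subset TP$ gives $\lambda F^2=k-Hw'/w$.
\end{proof}

\begin{lemma}\label{lift}
If a complete manifold $M$ is smoothly constructed by the ansatz with $N=\mathbb{N}(k)$, then $\dim\mathrm{Iso}(M,g)\ge n^2$.
\end{lemma}

\begin{proof}
Let $Y$ be a holomorphic Killing field on $N$, with horizontal lift $Y^*$. The form $\iota_Y\omega_N$ is closed and $N$ is simply connected, so $d\ell=-2q\,\iota_Y\omega_N$ for some function $\ell$ on $N$. The field $X=Y^*+\ell\,\partial_z$ preserves $\pi^*g_N$, and
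\[\lie_X\eta=\iota_Xd\eta+d\ell=0.\]
Thus $X$ is a Killing field on each of the complete manifolds $\{t\}\times P$. Its flow consists of isometries of $I\times P$. These extend to the completion $M$, so by (A) $X$ extends to a Killing field on $M$. The pairs $(Y,\ell)$ form a space of dimension $(n^2-1)+1$, and $(Y,\ell)\mapsto X$ is injective.
\end{proof}

\section{Induced Symmetry}\label{symm}

From now on $M$ is as in Theorem \ref{main}, and $G$ is the identity component of its isometry group. Since $M$ is not Einstein, $f$ is non-constant and $\Rc\not\equiv0$.

\begin{lemma}\label{killing}
\begin{enumerate}[label=(\roman*)]
\item $Xf$ is constant for every Killing field $X$, and $G$ preserves $\nabla f$ and $J$.
\item There is a non-constant smooth $G$-invariant function on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $\lie_X$ commutes with $\nabla$ and annihilates $g$ and $\Rc$. Applying it to \eqref{grs} gives $\He(Xf)=0$. So $[X,\nabla f]=\nabla(Xf)$ is parallel, and it vanishes by irreducibility.

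The endomorphism $B=\lie_XJ$ is parallel and anticommutes with $J$. It commutes with $\Rc$, as one sees by applying $\lie_X$ to $\Rc\,J=J\,\Rc$. Being parallel, it also commutes with $\Rc\,J=\pm\frac12\sum_i\mathrm{R}(e_i,Je_i)$, where $(e_i)$ is an orthonormal frame. Hence
\[\Rc\,JB=B\,\Rc\,J=\Rc\,BJ=-\Rc\,JB,\]
that is, $\Rc\,JB=0$. Since $\Rc\not\equiv0$, the parallel subbundle $\ker B$ is non-zero. By irreducibility, $B=0$.

(ii) Both $\Sc$ and $|\nabla f|^2$ are $G$-invariant. If both were constant, the first identity in \eqref{ham} would give $\lambda=0$, and the second would then give $\Rc=0$.
\end{proof}

\begin{lemma}\label{count}
We have $\dim G\le n^2$. Suppose that equality holds, that $u$ is a smooth $G$-invariant function, and that $\nabla u\ne0$ at $p$. Then $T_p(G\cdot p)=(\nabla u)^\perp$, and the isotropy group $G_p$ is the group $U(n-1)$ of all unitary maps of $T_pM$ that fix $\nabla u$.
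\end{lemma}

\begin{proof}
A pair $(u,p)$ exists by Lemma \ref{killing}(ii). For any such pair, the orbit $G\cdot p$ lies in a level set of $u$, and $G_p$ acts faithfully on $T_pM$ by unitary maps fixing $\nabla u$. Thus
\[\dim G=\dim(G\cdot p)+\dim G_p\le(2n-1)+(n-1)^2=n^2.\]
In the case of equality both terms are maximal, and $G_p=U(n-1)$ because $U(n-1)$ is connected.
\end{proof}

\begin{lemma}\label{invariant}
If $\dim G=n^2$, then $f$ is $G$-invariant.
\end{lemma}

\begin{proof}
Take $(u,p)$ as above. At $p$, the vector $\nabla f$ is fixed by $G_p=U(n-1)$, so it lies in the span of $\nabla u$ and $J\nabla u$. The Killing field $J\nabla f$ is orthogonal to $\nabla u$. Hence $\nabla f$ is a multiple of $\nabla u$ at $p$. For every Killing field $X$, the constant $Xf$ therefore vanishes at $p$.
\end{proof}

\section{Rigidity of the Maximal Dimension}\label{rigid}

\begin{proof}[Proof of Theorem \ref{main}]
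Lemma \ref{count} gives the bound, and by Lemma \ref{lift} the ansatz attains it. It remains to analyze the case $\dim G=n^2$.

Let $M_0=\{\nabla f\ne0\}=\{\xi\neq0\}$. By (B), $M_0$ is connected and $M$ is its metric completion. By Lemma \ref{invariant}, we may apply Lemma \ref{count} with $u=f$ at every point of $M_0$. So each orbit in $M_0$ is a hypersurface with unit normal $\nu=\nabla f/|\nabla f|$ and isotropy group $U(n-1)$. Fix one such orbit $P$.

\medskip
\textit{Claim 1: $M_0=I\times P$, where $G$ acts on the second factor, $g=dt^2+g_t$, and $f=f(t)$.}

\textit{Proof.} The field $\nu$ is $G$-invariant. So its maximal integral curves in $M_0$ starting on $P$ are all defined on the same interval $I\ni0$, and its flow gives an equivariant map $I\times P\to M_0$. This map sends each $\{t\}\times P$ onto an orbit and sends $\partial_t$ to the unit normal $\nu$. Hence it is a local diffeomorphism that pulls $g$ back to $dt^2+g_t$. It is injective because $f$ pulls back to a strictly increasing function of $t$ alone. The open images obtained in this way from different orbits are equal or disjoint, and they cover the connected set $M_0$. So the map is onto.

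\medskip
In particular, $G$ acts effectively on $P$, and the Killing field $\xi$ is a vector field on $P$ independent of $t$. Its length is $H(t):=|\nabla f|=f'(t)$, and $J\partial_t=\xi/H$. By Lemma \ref{killing}, $\xi$ is $G$-invariant.

\medskip
\textit{Claim 2: The flow of $\xi$ makes $P$ a principal $\mathbb{R}$- or $\mathbb{S}^1$-bundle.}

\textit{Proof.} Let $Z\subset G$ be the closure of the flow of $\xi$. It is a connected central subgroup, so each $X$ in its Lie algebra is a $G$-invariant field on $P$. At $x\in P$, the only vectors of $T_xP$ fixed by $G_x=U(n-1)$ are the multiples of $\xi$. Thus $X=c\,\xi$ at $x$, and hence on all of $P$. So $Z$ is one-dimensional and is the flow of $\xi$ itself. It acts properly because it is closed. It acts freely because a central element that fixes one point of $P$ fixes all of them.

\medskip
If $n=1$, then $P/Z$ is a point and the proof is complete. Assume that $n\ge2$, and write $\pi:P\to N:=P/Z$ and $\partial_z=\xi$.

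\medskip
\textit{Claim 3: $(g,J)$ has the form \eqref{ansatz} with $N=\mathbb{N}(k)$.}

\textit{Proof.} Let $\HH\subset TP$ be the $g_0$-orthogonal complement of $\xi$, and let $\eta$ be the connection form with kernel $\HH$. The group $G_x=U(n-1)$ preserves $g_t$ and $J$ at $(t,x)$ for every $t$. We use this three times.
\begin{itemize}
\item The element $-1$ has eigenspaces $\mathbb{R}\xi$ and $\HH_x$. So these are $g_t$-orthogonal for all $t$, and $J$ preserves $\HH$.
\item $G_x$ is transitive on the $g_0$-unit sphere of $\HH_x$. So $g_t=F(t)^2g_0$ on $\HH$, where $F$ is independent of $x$ by homogeneity.
\item The only complex structures on $\HH_x$ commuting with $U(n-1)$ are the standard one and its negative. By continuity, $J|_\HH$ is independent of $t$.
\end{itemize}
The restrictions of $g_0$ and $J$ to $\HH$ descend to a $G$-invariant almost Hermitian structure on $N$, for which \eqref{ansatz} holds. By Lemma \ref{model}, $N=\mathbb{N}(k)$.

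\medskip
\textit{Claim 4: One can arrange that $q=1$.}

\textit{Proof.} By Lemma \ref{calc}(i), \eqref{curv} holds with the constant $q=FF'/H$. Suppose that $q=0$. Then $F$ is constant and locally $\eta=dz$, so $g$ is locally the product of $dt^2+H^2dz^2$ and $F^2g_N$. Hence the orthogonal projection $\Pi$ onto $\HH$ is parallel on $M_0$. In any chart of $M$, it is a locally bounded solution of $\partial_i\Pi=-[\Gamma_i,\Pi]$ away from a set of codimension at least two. So it is locally Lipschitz, and it extends to a parallel projection on $M$. This contradicts irreducibility.

Thus $q\ne0$. Replacing $(g_N,F^2)$ by $(|q|g_N,F^2/|q|)$ makes $q=\pm1$. If $q=-1$, we reverse both $t$ and $z$.

\medskip
We have shown that $M$ is smoothly constructed by the ansatz, as required. After the normalization,
\begin{equation}\label{norm}
FF'=H=|\nabla f|,\qquad f=\pm\tfrac12F^2+\text{constant}.
\end{equation}

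\medskip
\textit{Claim 5: If $\lambda\ge0$, then $k>0$, that is, $N=\mathbb{CP}^{n-1}$.}

\textit{Proof.} Suppose that $k\le0\le\lambda$, and let $a=\inf I$. By \eqref{ode}, $w=H^2F^{2n-2}e^{-f}$ is non-increasing, so $w\ge w(0)>0$ on $(a,0]$. By \eqref{norm}, $F$ and $f$ are bounded on $(a,0]$. Hence $H\ge c$ there, for some $c>0$. Since $(F^2)'=2H\ge2c$ and $F^2>0$, the end $a$ is finite. By completeness, the curve $t\mapsto(t,x)$ has a limit in $M$ as $t\to a$. At the limit $|\nabla f|\ge c$, so the limit lies in $M_0$. This contradicts the maximality of $I$.
\end{proof}

\begin{remark}\label{ends}
The points added in the completion are easy to describe. At a finite end $a$ of $I$, the geodesics $t\mapsto(t,x)$ reach critical points of $f$, so $H(a)=0$. Their endpoints form one orbit $\Sigma$, and these orbits, at most two in number, make up $M\setminus M_0$. The endpoint map $P\to\Sigma$ pulls $g$ back to $F(a)^2\pi^*g_N$. So $\Sigma$ is a point if $F(a)=0$. Otherwise $\Sigma$ is covered by $(N,F(a)^2g_N)$, and it is a copy of $N$ by Lemma \ref{model}.
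\end{remark}

\section{Appendix}

\subsection{Convention}
We use $\omega=g(J\cdot,\cdot)$, $\rho=\Rc(J\cdot,\cdot)$, $d^cu=-du\circ J$, and
\[d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y]).\]
With these choices, $\rho=-\frac12dd^c\log|s|^2$ for any local non-vanishing holomorphic section $s$ of the anticanonical bundle. In \cite{Tran}, the K\"ahler form and $\partial_z$ have the opposite sign, and $d\eta$ carries a factor $\frac12$. The condition written there as $d\eta=q\pi^*\omega_N$ is therefore \eqref{curv}, with the same $q$, $k$, $H$ and $F$. For instance, flat $\mathbb{C}^n$ has $H=F=t$, $q=1$ and $k=2n$.

\end{document}
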